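# EXACT POINCARÉ TRANSFORMATIONS BETWEEN QUANTUM REFERENCE FRAMES OF FINITE MASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transformations between quantum reference frames (RFs) of finite mass and positive energy are constructed exactly in 3+1 dimensions. They include translations, boosts and rotations, act on systems of any spin, are unitary, and obey an exact composition law. To all orders in the inverse RF mass $1/\kappa$ they are governed by the light-like $\kappa$-Poincaré quantum group, whose Drinfeld twist turns out to be the recoil of the RF. We also prove that this structure is forced. If the momentum of an RF in its own axes is fixed by its mass, and its origin and axes obey a closed covariant algebra, then this algebra is the light-like one, up to a single parity-odd parameter. The operator relating the proper times of two RFs follows without approximation.

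## 1. Introduction

Many models of space-time at the Planck scale replace the Poincaré group by a quantum group. It is natural to ask how much of this structure is already present in ordinary quantum mechanics, once the RF is treated as a material body.

Aharonov and Kaufherr [1] showed that the quantum motion of an RF modifies the Galilean transformations. Mayburov [2] proposed a relativistic extension, in which Lorentz transformations become quantum space-time transformations and the proper time of a moving RF fluctuates. His transformation was obtained from correspondence arguments, and he found the theory consistent only in one space dimension. The full passive Poincaré group, with rotations and spin, was left open. Toller [3] showed that transformations sharing an RF cannot commute, so their composition cannot be the coproduct of a quantum group. Mazzucchi [4] described relative Poincaré parameters by operator-valued measures.

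Later work gave unitary frame changes for Galilean motion [5] and for Lorentz boosts [6], and recently the perspective of a single Galilean particle [7]. The constructions for general groups either set the total charges to zero [8] or use the regular representation [9]. For the Poincaré group both choices conflict with positive energy.

Girelli and Poulin [10] suggested that a finite RF mass deforms the symmetry. The closest results to ours are those of Ballesteros and collaborators. They matched RF transformations with a quantum Galilei group in 1+1 dimensions, at first order in the inverse mass, and conjectured an all-order correspondence [11]. They then proposed a centrally extended quantum Poincaré group in 1+1 dimensions as a candidate for the relativistic case [12].

In this paper an all-order relativistic correspondence is derived in 3+1 dimensions, for all states, from standard quantum mechanics. The quantum group that appears is the light-like $\kappa$-Poincaré group. That group [13] and its twist [14, 15] are known. What is new is their exact realization by RFs of positive energy, and the proof of uniqueness.

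In Section 2 we refer an arbitrary system to one RF. In Section 3 we obtain the algebra of the RF coordinates, prove its uniqueness, and discuss clocks. In Section 4 we derive the transformations between RFs and their quantum group.

## 2. Quantum Transformations to a Frame of Finite Mass

We put $\hbar=c=1$, use the signature $(+,-,-,-)$, and write
$$(v\wedge w)y=v\,(w\cdot y)-w\,(v\cdot y).$$
An element $A\in SL(2,\mathbb C)$ and its Lorentz matrix are denoted by the same letter.

A *system* $S$ is any continuous unitary representation $U_S(b,A)=e^{ib\cdot P}U_S(A)$ of the covering group of the Poincaré group, on a space $\mathcal H_S$, with the spectrum of $P$ in the closed forward cone. Thus $U_S(A)^\dagger P\,U_S(A)=AP$. It may be a particle of any mass and spin, a field, or a set of other RFs.

Our RF is a relativistic top carrying a clock (compare [4, 16]). Its wave function depends on its axes $A$ and its squared mass $s$, which includes the clock energy. As in [2], a *frame condition* fixes its momentum in its own axes. We take
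$$P_F=A\,k(s),\qquad k(s)=\frac{\kappa}{2}\,\bar n+\frac{s}{2\kappa}\,n, \tag{1}$$
where $n=(1,0,0,1)$, $\bar n=(1,0,0,-1)$ and $\kappa>0$. Then $k(s)^2=s$ and $n\cdot k(s)=\kappa$.

At the nominal mass $\sqrt s=\kappa$ the RF is at rest in its own axes. At other masses its rest axes differ from $A$ by a boost of rapidity $\ln(\sqrt s/\kappa)$. This is of the order of the ratio of clock energy to rest energy, estimated as $10^{-10}$ in [2]. The vector $n$ is fixed in the body, so no direction in space-time is preferred.

On $\mathcal K=L^2(\mathbb R\times SL(2,\mathbb C),ds\,dA)$ the group acts by
$$(U_F(b,A_0)\psi)(s,A)=e^{ib\cdot Ak(s)}\,\psi(s,A_0^{-1}A).$$
Physical states form the subspace $\mathcal K_+$ with $s>0$, on which the energy is positive. At each mass it contains spin $j$ with multiplicity $2j+1$. The region $s\le0$ is auxiliary, and none of the frame changes below takes a physical state into it.

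**Recoil.** Put
$$\omega(v)=\frac{v\wedge n}{\kappa}. \tag{2}$$
These matrices generate the group $G_n\subset SL(2,\mathbb C)$ of light-front boosts [17], which consists of the boosts along $z$ and the null rotations fixing $n$. An element of $G_n$ is determined by its image of $k(s)$. Indeed, the product of the image with $n$ fixes the boost, and its transverse components fix the null rotation.

For $p$ in the closed forward cone define
$$\lambda(p)=1+\frac{n\cdot p}{\kappa}\ge1,\qquad \sigma(p)=\kappa\,\bar n\cdot p+p^2\ge0,\qquad \beta(p)=\exp\Big[\frac{\ln\lambda}{\lambda-1}\,\omega(p)\Big]. \tag{3}$$
Then, for every $s$,
$$k(s)+p=\beta(p)\,k(s'),\qquad s'=\lambda(p)s+\sigma(p). \tag{4}$$
To check this, work modulo multiples of $n$. There $k(s')\equiv k(s)$ and $\omega(p)y\equiv p\,(n\cdot y)/\kappa$, so
$$e^{t\omega(p)}k(s')\equiv k(s)+p\,\frac{e^{t(\lambda-1)}-1}{\lambda-1}.$$
For $t=\ln\lambda/(\lambda-1)$ the right side is $k(s)+p$. The two sides of (4) also have the same square $s'$ and a nonzero product with $n$, so they coincide.

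Thus $\beta(p)$ is the recoil of the axes when the RF takes up the momentum $p$. It does not depend on $s$, and this is the property that will produce a quantum group.

**The transformation.** The Haar measure of $SL(2,\mathbb C)$ is right invariant, so
$$(Z_p\psi)\big(\lambda s+\sigma,\;A\beta(p)\big)=\lambda^{-1/2}\,\psi(s,A)$$
defines a unitary operator $Z_p$ on $\mathcal K$. Let $Z_P$ be its integral over the spectral measure of the momentum of $S$. On $\mathcal K\otimes\mathcal H_S$ put
$$W=Z_P\;U_S(A)^{-1}. \tag{5}$$
The right factor is the usual passage to the axes of the RF [5, 8, 9]. The left factor accounts for its finite mass.

After the right factor has acted, a joint Lorentz transformation only multiplies $A$ from the left. This commutes with the right multiplication in $Z_P$. A joint translation acts by the phase $e^{ib\cdot A(k(s)+p)}$. By (4) this equals $e^{ib\cdot A'k(s')}$ with $A'=A\beta(p)$. Finally, $s>0$ is equivalent to $s'>\sigma(p)$. We have proved:

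**Result 1.** *For every system $S$ the operator $W$ is unitary, and for every Poincaré transformation $g$,*
$$W\,\big(U_F(g)\otimes U_S(g)\big)=\big(U_F(g)\otimes1\big)\,W. \tag{6}$$
*It maps $\mathcal K_+\otimes\mathcal H_S$ onto the subspace $s'>\sigma(P)$ of $\mathcal K_+\otimes\mathcal H_S$.*

After $W$ the first factor describes the overall motion, and the second describes $S$ relative to the RF. At total squared mass $s'$ and total spin $j$, the relative states form the space $\mathbb C^{2j+1}\otimes\mathbf 1_{\sigma(P)<s'}\mathcal H_S$.

An observable $O$ of $S$ has the invariant relative version $W^\dagger OW$. In particular, the relative Poincaré generators form the standard representation, with unchanged mass and spin, as expected in [2]. If $O$ commutes with $P$, its relative version is $U_S(A)OU_S(A)^{-1}$. So the relative momentum is $A^{-1}P$, and the spin vector transforms in the same way. Other relative observables need not preserve $s>0$. On physical states they define positive-operator measures, as is usual for a clock whose energy is bounded below.

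**Heavy frames.** Take the normalized states
$$\chi_\kappa\propto f\big((s-\kappa^2)/\kappa^{3/2}\big)\,h\big(\kappa^{1/2}\log A\big),$$
with $f,h$ smooth and compactly supported. They are physical for large $\kappa$.

For fixed $p$, the operator $Z_p$ shifts $s$ by $O(\kappa)$ and $A$ by $O(1/\kappa)$. Both shifts are small compared with the widths, and $\lambda\to1$, so $\|Z_p\chi_\kappa-\chi_\kappa\|\to0$. Dominated convergence and the continuity of $U_S$ give $\|(W-1)\chi_\kappa\otimes\psi\|\to0$. By (6), for every $g$ and $\psi$,
$$\big\|W\big(U_F(g)\chi_\kappa\otimes\psi\big)-U_F(g)\chi_\kappa\otimes U_S(g)^{-1}\psi\big\|\to0\qquad(\kappa\to\infty). \tag{7}$$
The ordinary passive transformation is recovered.

## 3. Frame Coordinates and Quantum Clocks

All commutators of unbounded operators are taken on smooth functions of compact support. To a real vector field $Y$ we associate the symmetric operator $\hat Y=-i(Y+\frac12\operatorname{div}Y)$. Then
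$$[\hat Y,f]=-iYf,\qquad [\hat Y,\hat Y']=-i\,\widehat{[Y,Y']},\qquad \widehat{fY}=\tfrac12(f\hat Y+\hat Yf).$$

Let $\nabla_\xi f(A)=\frac{d}{dt}f(Ae^{t\xi})|_{t=0}$. For a four-vector $v$ put
$$E_v=\nabla_{\omega(v)}+2\,(k(s)\cdot v)\,\partial_s .$$
From (1) and (2), using $dk/ds=n/2\kappa$, we get
$$E_vA=A\,\omega(v),\qquad E_vP_F=Av,\qquad [\omega(v),\omega(w)]=\omega(z),\qquad [E_v,E_w]=E_z, \tag{8}$$
where
$$z=z(v,w)=\omega(v)w-\omega(w)v=\frac{v\,(n\cdot w)-w\,(n\cdot v)}{\kappa}.$$

For a fixed external vector $V$ let $\partial_V=E_{A^{-1}V}$. Since $E_v(A^{-1}V')=-\omega(v)A^{-1}V'$, the last relation in (8) gives $[\partial_V,\partial_{V'}]=0$. The operators $X_V=V\cdot X=\hat\partial_V$ therefore satisfy
$$[X^\mu,P_F^\nu]=-i\eta^{\mu\nu},\qquad [X^\mu,X^\nu]=0,\qquad [X_V,A]=-iA\,\omega(A^{-1}V). \tag{9}$$
They transform as the coordinates of an event. This event is the origin of the RF, and its components in the body axes are $v\cdot x=\hat E_v$.

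The operator $W$ is an exponential of these coordinates. Let
$$q(p)=\frac{\ln\lambda}{\lambda-1}\Big(p+\frac{p^2}{2\kappa}\,n\Big).$$
In unit time the flow of $E_q$ multiplies $A$ by $e^{\omega(q)}=\beta(p)$. Along it $\dot s=s\ln\lambda+\kappa\,\bar n\cdot q$, so $s$ goes to $\lambda s+\sigma$. Hence
$$W=e^{-i\,q(P)\cdot x}\;U_S(A)^{-1}. \tag{10}$$

**Uniqueness.** We now show that (1) and (9) are not an arbitrary choice. Consider any RF with wave functions of $(s,A)$, where $s$ ranges over an interval of positive numbers. Further internal indices are allowed. Assume:

- **(a)** $P_F=Ak(s)$ for some smooth future-pointing $k$ with $k(s)^2=s$.
- **(b)** The origin satisfies $[X^\mu,P_F^\nu]=-i\eta^{\mu\nu}$.
- **(c)** The origin and axes obey a closed covariant algebra,
$$[X_V,A]=-iA\,\omega(A^{-1}V),\qquad [X_V,X_{V'}]=i\,\theta(A^{-1}V,A^{-1}V'),$$
with some constant linear map $\omega:\mathbb R^4\to so(3,1)$ and some constant two-form $\theta$.

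Condition (c) says that the commutators contain no internal variables. Translation invariance excludes $X$ from the right sides, and Lorentz covariance fixes their dependence on $A$.

From (b), $[X_V,s]=-2iV\cdot P_F$. Taylor's formula at each point then gives $[X_V,f(s)]=-2i(V\cdot P_F)f'(s)$ for smooth $f$. In this argument primes on $k$ and $f$ denote derivatives. Commuting $X_V$ with (a), and differentiating the result twice in $s$, we find for all $v$
$$v=\omega(v)k+2(v\cdot k)k', \tag{11}$$
$$0=\omega(v)k'+2(v\cdot k')k'+2(v\cdot k)k'', \tag{12}$$
$$0=\omega(v)k''+2(v\cdot k'')k'+4(v\cdot k')k''+2(v\cdot k)k'''. \tag{13}$$

*The frame condition.* Fix $s$ and take $v\perp k$. The product of (12) with $k'$ gives $(v\cdot k')\,k'^2=0$. If $k'^2\ne0$, then $k'$ is parallel to $k$. In that case (12) gives $\omega(v)k=0$, which contradicts (11). So $k'$ is null for all $s$.

Differentiating $k\cdot k'=\frac12$ and $k'^2=0$ now gives $k\cdot k''=k'\cdot k''=0$. The product of (13) with $k''$ gives $(v\cdot k')\,k''^2=0$ for $v\perp k$. Since $k'$ is not parallel to $k$, we get $k''^2=0$. A null vector orthogonal to the time-like $k$ vanishes, so $k''=0$.

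Thus $k=k_0+sk'$, with $k_0$ and $k'$ null and $k_0\cdot k'=\frac12$. A constant Lorentz transformation of the axes brings $k$ to the form (1).

*The map $\omega$.* By (11), $\omega(v)-v\wedge n/\kappa$ annihilates every $k(s)$, and hence $n$ and $\bar n$. It therefore equals $(c\cdot v)\rho$, where $c$ is a constant vector and $\rho$ generates rotations about $z$.

The Jacobi identity for $X,X,A$ reads $[\omega(v),\omega(w)]=\omega(z(v,w))$, where again $z(v,w)=\omega(v)w-\omega(w)v$. Using $[\rho,v\wedge n]=\rho v\wedge n$, it reduces to $c\cdot z(v,w)=0$, that is,
$$c\wedge(n/\kappa-\rho c)=0.$$
If $c\neq0$, this means $n/\kappa-\rho c=\mu c$ for some real $\mu$. The matrix $\rho$ has no real transverse eigenvector, so the transverse part of $c$ vanishes. It follows that $c=\alpha n/\kappa$ with $\alpha$ real.

*The form $\theta$.* With $Q=1-\alpha\rho$ we now have
$$z(v,w)=\big[(n\cdot w)Qv-(n\cdot v)Qw\big]/\kappa.$$
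The Jacobi identity for three $X$ says that the cyclic sum of $\theta(z(v,w),y)$ vanishes. For $v,w\perp n$ and $n\cdot y=\kappa$ it gives
$$\theta(Qv,w)+\theta(v,Qw)=0.$$
On $n^\perp$ the eigenvalues of $Q$ are $1$ and $1\pm i\alpha$. No two of them sum to zero, so $\theta=0$ on $n^\perp$.

Choose $d$ with $d\cdot Qv=-\theta(v,y)$ for all $v\perp n$. Then $\theta+d\cdot z=0$ on all pairs of vectors. The shift $X\to X+Ad$ replaces $\theta$ by $\theta+d\cdot z$, and so removes it. We have proved:

**Result 2.** *Under (a)–(c), after a constant Lorentz transformation of the axes and a constant shift of the origin, the frame condition is (1) and the algebra is (9) with*
$$\omega(v)=\big[v\wedge n+\alpha\,(n\cdot v)\,\rho\big]/\kappa.$$
*A reflection of a transverse axis reverses the sign of $\alpha$, so the only reflection-symmetric solution is (2).*

In particular, the strict rest condition $k=(\sqrt s,0,0,0)$ admits no closed algebra. The value of $\kappa$ can be changed by boosting the axes along $z$. It is fixed by requiring them to be rest axes at the nominal mass.

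**Clocks.** On $\mathcal K_+$ let $M=\sqrt s$ and $u=P_F/M$. Then
$$e^{-i\tau M}Xe^{i\tau M}=X+\tau u$$
is the event at which the clock of the RF reads $\tau$.

Take two RFs, $F^1$ and $F^2$. In the rest frame of $F^1$ the reading $\tau$ of $F^2$ occurs at the time $t_0+\gamma\tau$. Here $\gamma=u_1\cdot u_2$, and $t_0$ is the symmetrized product $u_1\cdot(X_2-X_1)$. We therefore define the reading of $F^2$ at the time $t$ of $F^1$ by
$$\hat\tau(t)=Bt+\hat\tau_0,\qquad B=\gamma^{-1},\qquad \hat\tau_0=-\tfrac12(Bt_0+t_0B).$$
Its variance is $D_Bt^2+D_2t+D_0$, where $D_B=\operatorname{Var}B$, $D_2=2\operatorname{Cov}(B,\hat\tau_0)$ and $D_0=\operatorname{Var}\hat\tau_0$. This is the dispersion law of [2], now with no expansion in the clock energy.

From (9), $[t_0,\gamma]=i(\gamma^2-1)/M_2$, and hence $[\hat\tau_0,B]=iB(1-B^2)/M_2$. The Schrödinger uncertainty relation gives
$$4D_BD_0-D_2^2\ \ge\ \Big\langle\frac{B(1-B^2)}{M_2}\Big\rangle^2 .$$
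So the boost fluctuation and the clock error cannot be reduced independently. This is a bound of Salecker–Wigner type [18]; for low-energy treatments of such effects see [19].

## 4. Relativistic Quantum Frames and Their Quantum Group

Consider RFs $F^i$ with nominal masses $\kappa_i$, and a system $S$. For a joint physical state $\Psi$, the vector $W_i\Psi$ describes $S$ relative to $F^i$. By (10), the transformation from $F^2$ to $F^1$ is
$$T_{12}=W_1W_2^\dagger=e^{-iq_1(P)\cdot x_1}\;U_S(L)\;e^{iq_2(P)\cdot x_2},\qquad L=A_1^{-1}A_2. \tag{14}$$
It maps the physical states referred to $F^2$ unitarily onto those referred to $F^1$. By (6) it commutes with joint Poincaré transformations of the two RFs, so it involves no external frame. By construction,
$$T_{21}=T_{12}^\dagger,\qquad T_{12}T_{23}=T_{13}. \tag{15}$$
By (7), it tends to $U_S(g_1^{-1}g_2)$ for heavy RFs placed at $g_1$ and $g_2$.

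The other RFs can also be included in the system. Apply Result 1 to $F^1$ with the system $F^2+S$, and to $F^2$ with the system $F^1+S$. Composing one map with the inverse of the other gives a unitary change between the two complete relative descriptions, at each total mass and spin. Every Poincaré-invariant observable or scattering operator is carried along. This realizes the quantum equivalence principle of [1, 2] for the full group.

**The twist.** Let $S,S'$ be two systems with momenta $P,P'$. They can be referred to one RF jointly, by $W^{SS'}$, or one after the other, by $W^SW^{S'}$. To compare the two, define
$$\Phi=U_S\big(\beta(P')\big)=\exp\Big[\,i\,\frac{\ln(1+n\cdot P'/\kappa)}{n\cdot P'}\;\mathcal J(P'\wedge n)\Big], \tag{16}$$
where $U_S(e^\xi)=e^{i\mathcal J(\xi)}$. This operator does not act on the RF. It is unitary, and the logarithm is well defined because the energy of $S'$ is positive.

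Put $r=\beta(p')^{-1}p$. Applying (4) twice gives, with intermediate and final squared masses $s_1$ and $s_2$,
$$\beta(p')\beta(r)\,k(s_2)=\beta(p')\big(k(s_1)+r\big)=k(s)+p'+p.$$
Hence $s_2=(k(s)+p+p')^2$. An element of $G_n$ is determined by its image of $k(s_2)$, so $\beta(p')\beta(r)=\beta(p+p')$. Therefore
$$Z_{\beta(p')^{-1}p}\,Z_{p'}=Z_{p+p'}.$$

From the definitions we also have
$$U_S(A)^{-1}Z_{P'}=Z_{P'}\,\Phi^\dagger\,U_S(A)^{-1},\qquad \Phi Z_P\Phi^\dagger=Z_{\beta(P')^{-1}P},$$
and $\Phi$ commutes with $Z_{P'}$. Inserting these relations in (5), we obtain
$$W^{SS'}=\Phi\,W^SW^{S'}. \tag{17}$$
Grouping three systems in the two possible ways gives the Drinfeld cocycle condition
$$\Phi_{SS',S''}\,\Phi_{S,S'}=\Phi_{S,S'S''}\,\Phi_{S',S''}.$$

Up to conventions, (16) is the extended Jordanian twist that defines the light-like $\kappa$-Poincaré algebra [14, 15]. Its deformed addition law,
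$$\Phi^\dagger(P+P')\Phi=P'+\beta(P')P,$$
now has a direct meaning. The second momentum is measured in axes that have recoiled from the first.

Let $\tilde\Phi=U_{S'}(\beta(P))$ be the twist with the systems exchanged. Then $R=\tilde\Phi^\dagger\Phi$ is the $R$-matrix of this quantum group. Writing (17) in both orders gives
$$W^{S'}W^S=R\,W^SW^{S'}. \tag{18}$$

Operators $W$ with different RFs and different systems commute. Use (17) in one order for $F^1$ and in the other order for $F^2$. This gives
$$T_{12}^{SS'}=\Phi_1\,T_{12}^ST_{12}^{S'}\,\tilde\Phi_2^\dagger=\tilde\Phi_1\,T_{12}^{S'}T_{12}^{S}\,\Phi_2^\dagger ,$$
and therefore
$$R_1\,T_{12}^S\,T_{12}^{S'}\,R_2=T_{12}^{S'}\,T_{12}^S . \tag{19}$$

Equation (18) can also be written as $W^SW^{S'\dagger}=W^{S'\dagger}RW^S$. For two transformations that share the RF $F^1$, it gives
$$T_{13}^S\,T_{21}^{S'}=T_{21}^{S'}\,R_1\,T_{13}^S . \tag{20}$$
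The noncommutativity that Toller proved unavoidable is thus given exactly by the $R$-matrix of the shared RF.

**The transformation parameters.** If $q_i(P)$ is replaced by $P$ and ordering is ignored, (14) becomes $e^{ia\cdot P}U_S(L)$ with $a=A_1^{-1}(X_2-X_1)$. We now find the exact algebra of these ten parameters.

Define $a$ with symmetric ordering, so that
$$v\cdot a=\hat Y_v,\qquad Y_v=\partial_{2,A_1v}-\partial_{1,A_1v}.$$
By (8), $Y_vA_1=-A_1\omega_1(v)$ and $Y_vA_2=A_2\,\omega_2(L^{-1}v)$. Hence
$$Y_vL=\omega_1(v)L+L\,\omega_2(L^{-1}v).$$
The fields $\partial_{i,V}$ with constant $V$ commute, so $[Y_v,Y_w]=-Y_{z_1(v,w)}$. The entries of $L$ commute with each other, and we obtain
$$[a^\mu,a^\nu]=\frac{i}{\kappa_1}\big(a^\mu n^\nu-a^\nu n^\mu\big),\qquad [v\cdot a,L]=-i\Big[v\wedge\Big(\frac{n}{\kappa_1}+\frac{Ln}{\kappa_2}\Big)\Big]L . \tag{21}$$
No internal variable of either RF appears.

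Call this algebra $\mathcal A(\kappa_1,\kappa_2)$. Its first relation is that of light-like $\kappa$-Minkowski space. At $L=1$ the right side of the second gives $[a^i,L^j{}_0]=i\delta^{ij}(1/\kappa_1+1/\kappa_2)$. This is the nonrelativistic commutator of relative position and velocity, with the reduced mass.

The algebra $\mathcal A(\kappa,-\kappa)$ is the light-like $\kappa$-Poincaré group [13]. To see how it acts on the physical algebra, take commuting copies $(a',L')$ of $\mathcal A(\kappa_1,\kappa)$ and $(a,L)$ of $\mathcal A(-\kappa,\kappa_2)$. Form their group product $a''=a'+y$, $L''=L'L$, where $y=L'a$.

Put $m=L'n$ and $N=n/\kappa_1+m/\kappa$. Then (21) gives
$$[a'^\mu,y^\nu]-[a'^\nu,y^\mu]=i(y^\mu N^\nu-y^\nu N^\mu),\qquad [y^\mu,y^\nu]=-\frac{i}{\kappa}(y^\mu m^\nu-y^\nu m^\mu),$$
$$[v\cdot a'',L'']=-i\Big[v\wedge\Big(N-\frac m\kappa+\frac{L''n}{\kappa_2}\Big)\Big]L''.$$
The terms in $m/\kappa$ cancel, so $(a'',L'')$ obeys $\mathcal A(\kappa_1,\kappa_2)$. The choices $\kappa=-\kappa_1$ and $\kappa=\kappa_2$ give actions of the quantum group from the left and from the right. Two-sided structures of this kind are known in mathematics from Heisenberg doubles and bi-Galois objects [20]. We have proved:

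**Result 3.** *For all RF masses and all systems, the transformations (14) are unitary and compose by (15). They obey the exchange relations (19) and (20) with the light-like $\kappa$-Poincaré $R$-matrices. Their parameters obey the closed algebra (21). This algebra is preserved by multiplication with a $\kappa$-Poincaré quantum group element at either RF, the deformation scale being the nominal mass of that RF.*

For physical RFs both masses are positive, so the vector $n/\kappa_1+Ln/\kappa_2$ never vanishes. Two RFs are therefore never related by a numerical Poincaré transformation, not even by the identity. This reconciles Toller's objection with the proposal of [10, 11]: the quantum group is the exact symmetry of the frame transformations, while their composition is governed by (15) and (20).

In conclusion, the quantum space-time transformations proposed in [2] exist in 3+1 dimensions, for any spin and with positive energy. Their algebra is a known quantum deformation of the Poincaré group, with the RF mass in place of the Planck mass. The RF used here is an idealized top with a continuous mass spectrum, and its gravitational field is neglected. We therefore make no claim about the part of [2] that concerns canonical gravity. Result 2 also does not cover the centrally extended algebras of [11, 12], which have an additional coordinate.
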